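\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem*{thmA}{Theorem \ref{thm:two}}
\newtheorem*{thmB}{Theorem \ref{thm:three}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\id}{id}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cG{\mathcal{G}}
\def\cS{\mathcal{S}}
\def\cV{\mathcal{V}}
\def\bG{\mathbf{G}}
\def\bS{\mathbf{S}}
\def\bZ{\mathbb{Z}}
\def\fM{\mathfrak{M}}
\def\fN{\mathfrak{N}}
\def\one{\mathbf{1}}
\def\kx{k^{\times}}
\def\Vect{\mathrm{Vect}}
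\def\Disc{\mathrm{Disc}}

\title[Homotopy Quantum Field Theories and Modular Structures]{Homotopy Quantum Field Theories and \\ Modular Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We classify once-extended oriented three-dimensional homotopy quantum field theories with an arbitrary background space $X$. A simple theory, meaning one whose state space on the sphere is a line, amounts to an anomaly-free modular category $\cC$ and a homotopy class of maps from $X$ to a 3-type determined by $\cC$. Every theory is a transfer of simple ones along a finite covering. For $X=K(\pi,1)$, with $\pi$ any discrete group, the simple theories correspond exactly to Turaev's modular $\pi$-categories with anomaly-free neutral component. On the way we classify the simple $\cS_X$-structures of Brightwell and Turner in all genera, and show that they are equivalent to their genus zero parts.
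\end{abstract}
\maketitle

\section*{Introduction}

The aim of this paper is to classify extended homotopy quantum field theories in dimension three, with no restriction on the background space. In these theories, which are due to Turaev \cite{Tu}, every manifold carries a map to a fixed space $X$. In dimension two they are described by Frobenius algebras with extra structure when $X$ is aspherical or simply connected \cite{Tu,BT0}. One categorical level higher, circles are sent to linear categories and surfaces to functors. Building on Tillmann's work \cite{Ti}, Brightwell and Turner \cite{BT} studied such theories under the name of $\cS_X$-structures. From the genus zero part they extracted a balanced $\pi$-category when $X=K(\pi,1)$, and a balanced category with $\pi_2X$-action in general. They noted the resemblance to Turaev's modular $\pi$-categories and to extended theories, in which 3-manifolds with corners are also represented. Three questions arise. Which genus zero structures occur? Does genus zero determine the whole theory? When does the theory extend to dimension three? We answer all three for every $X$, under the usual normalisation on the sphere.

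When $X$ is a point the answers are known. Modular functors correspond to modular categories by Bakalov and Kirillov \cite{BK}, with rigidity supplied by Etingof and Penneys \cite{EP}. Extended three-dimensional theories were classified by Bartlett, Douglas, Schommer-Pries and Vicary \cite{BDSV}; see also Lim \cite{Li}. For $X=K(\pi,1)$, a modular $\pi$-category gives a non-extended theory \cite{Tu,TV}. For finite $\pi$, Schweigert and Woike \cite{SW} showed that an extended theory gives a modular $\pi$-category, and crossed modular functors are studied in \cite{KP,DM}. For 2-types there are state sums \cite{SV} and a notion of crossed braided category \cite{GRW}. As far as we know, no classification of the non-invertible extended theories was available even for finite $\pi$.

The paper is arranged as follows. Section \ref{sec:cob} sets up the cobordism categories. In section \ref{sec:str} we define simple $\cS_X$-structures and their genus zero counterparts, which we call non-degenerate $X$-categories. The value of either on a constant loop is its neutral category. Section \ref{sec:anom} shows that both kinds of structure amount to a local system of modular categories on $X$ with a trivialisation of its anomaly. In section \ref{sec:two} we prove that genus zero detects the part of the anomaly which depends on $X$, and obtain the first main result.

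\begin{thmA}
Let $\cC$ be an anomaly-free modular category. There is a principal fibration
\[
K(\kx,3)\times K(\kx,1)\longrightarrow \fM_\cC\longrightarrow B\Aut(\cC)
\]
such that, for every connected $X$, the following sets are in natural bijection.\\
(a) Equivalence classes of simple $\cS_X$-structures with neutral category equivalent to $\cC$.\\
(b) Equivalence classes of non-degenerate $X$-categories with neutral category equivalent to $\cC$.\\
(c) The set $[X,\fM_\cC]$ of free homotopy classes.\\
The bijection from (a) to (b) is restriction to genus zero.
\end{thmA}

Section \ref{sec:three} passes to dimension three.

\begin{thmB}
(a) A simple $\cS_X$-structure extends to dimension three if and only if $\pi_1X$ acts trivially on its value on the sphere. The extension is unique up to equivalence.\\
(b) There is a covering space $\fN_\cC$ of $\fM_\cC$ such that simple extended theories with background $X$ are classified by $\bigsqcup_\cC[X,\fN_\cC]$, where $\cC$ runs over the equivalence classes of anomaly-free modular categories.\\
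(c) Every extended theory is the transfer, along a finite covering of $X$, of simple theories on the components of the covering. These data are unique up to equivalence.
\end{thmB}

In section \ref{sec:tortile} we translate this into algebra (Theorem \ref{thm:alg}). For $X=K(\pi,1)$ the simple extended theories are exactly the anomaly-free modular $\pi$-categories. A general $X$ reduces to this case, and for simply connected $X$ the answer is given in terms of invertible objects and cohomology classes. Two appendices collect what we need about crossed categories, additive categories and factorization homology.

The method owes much to earlier ideas. Walker \cite{Wa}, and Freed and Teleman, view Reshetikhin--Turaev theory as the boundary of an invertible theory; the invertibility is established in \cite{BJSS}. Brochier and Woike \cite{BW} used factorization homology to classify modular functors without background, and Keller and M\"uller \cite{KM} computed it on surfaces with principal bundles. The shape of our answer is suggested by the extension theory of Etingof, Nikshych and Ostrik \cite{ENO}, its physical interpretation \cite{BBCW} and its pivotal refinement \cite{CJ}.

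\section{The cobordism categories of a space}\label{sec:cob}

Throughout, $k$ is an algebraically closed field of characteristic zero and $X$ is a connected CW-complex with a base point. Manifolds are smooth, compact and oriented. An \emph{$X$-manifold} is a manifold with a continuous map to $X$. Colimits and fibres are taken in the homotopy sense.

\begin{defn}
(i) $\cS_X$ is the symmetric monoidal $\infty$-category whose objects are closed one-dimensional $X$-manifolds. Its space of morphisms from $S$ to $S'$ is the disjoint union, over cobordisms $\Sigma$, of the homotopy quotients of $\Map_\partial(\Sigma,X)$ by the group of diffeomorphisms fixing the boundary.\\
(ii) $\cG_X\subset\cS_X$ has the same objects, and those cobordisms in which every component has genus zero and exactly one outgoing circle.\\
(iii) $\cB_X$ is the symmetric monoidal bicategory with the same objects and 1-morphisms as $\cS_X$. Its 2-morphisms are three-dimensional $X$-cobordisms with corners, up to diffeomorphism and homotopy relative to the boundary \cite{SW}.
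\end{defn}

Mapping cylinders give a functor $\cS_X\to\cB_X$. Every $X$-cylinder with one input and one output is invertible in $\cG_X$. Every object $S$ of $\cS_X$ is dual to its reverse $\bar S$, by means of bent cylinders.

A functor from $\cS_X$ to a 2-category sees only the homotopy 2-category of $\cS_X$. There a 2-morphism is represented by a diffeomorphism together with a homotopy between the two maps to $X$. In \cite{BT} the homotopy is only required to exist, so the structures defined there pull back to structures in our sense. We keep the homotopies because they record the effect of $\pi_2X$ and $\pi_3X$.

\medskip
\noindent\textbf{Classifying spectra.}
Disjoint union makes the classifying spaces of $\cG_X$ and $\cS_X$ into infinite loop spaces, both with $\pi_0=H_1X$. Let $\bG(X)$ and $\bS(X)$ be the associated connective spectra. The empty manifold is initial in $\cG_*$, so $\bG(*)\simeq0$.

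Let $T$ be the suspension of the Madsen--Tillmann spectrum $MTSO(2)$. By the theorem of Galatius, Madsen, Tillmann and Weiss \cite{GMTW}, in the infinite loop form of \cite{Ng,SP}, $\bS(X)$ is naturally the connective cover of $T\wedge X_+$. Since $T$ has its bottom cell in dimension $-1$ and $X$ is connected,
\begin{equation}\label{eq:split}
T\wedge X_+\simeq T\vee(T\wedge X),\qquad \bS(X)\simeq\bS(*)\vee(T\wedge X).
\end{equation}
Writing $e$ for the Euler class, the Thom isomorphism gives
\begin{equation}\label{eq:thom}
\begin{split}
H^n(T;\kx)&=H^{n+1}(BSO(2);\kx),\\
H^n(T\wedge X;\kx)&=\bigoplus_{j\geq0}\widetilde H^{n+1-2j}(X;\kx)\,e^j.
\end{split}
\end{equation}
The groups $\pi_0,\pi_1,\pi_2$ of $\bS(*)$ are $0,\bZ,0$, so $H_2\bS(*)=0$ by the Hurewicz theorem. As $\kx$ is divisible, we have
\begin{equation}\label{eq:vanish}
H^2(T;\kx)=0=H^2(\bS(*);\kx).
\end{equation}

\section{$\cS_X$-structures and $X$-categories}\label{sec:str}

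Let $\cV$ be the 2-category of idempotent complete additive $k$-linear categories (Appendix \ref{app:add}).

\begin{defn}
A \emph{balanced $X$-category}, an \emph{$\cS_X$-structure} and an \emph{extended theory} are symmetric monoidal functors to $\cV$ from $\cG_X$, $\cS_X$ and $\cB_X$ respectively.
\end{defn}

Let $F$ be any of these. Restricting to manifolds mapped to a single point $x\in X$ gives a balanced category $\kappa_F(x)$. As $x$ varies we obtain a map $\kappa_F$ from $X$ to the 2-groupoid of balanced categories. Its value $\cC$ at the base point is the \emph{neutral category}. Thus $\kappa_F$ takes values in $B\Aut(\cC)$, where $\Aut(\cC)$ is the 2-group of balanced autoequivalences.

For a based loop $\gamma$ write $F_\gamma$ for the value of $F$ on the corresponding circle. Collapsing a pair of pants onto a figure eight gives products $*\colon F_\gamma\boxtimes F_\delta\to F_{\gamma\delta}$. We identify $F_{\gamma\gamma^{-1}}$ with $\cC$ by the standard contraction.

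\begin{defn}\label{def:nd}
A balanced $X$-category $F$ is \emph{non-degenerate} if
\begin{enumerate}
\item its neutral category is modular;
\item each $F_\gamma$ is non-zero and finite semisimple, and the numbers $\dim\Hom(\one,U*V)$, for simple $U\in F_\gamma$ and $V\in F_{\gamma^{-1}}$, form a permutation matrix.
\end{enumerate}
An $\cS_X$-structure or extended theory is \emph{simple} if $\one\in\cC$ is simple and $F(S^2)\neq0$, where the sphere is mapped to the base point.
\end{defn}

In an extended theory the two discs give adjoint functors, so $F(S^2)\cong\End(\one)$ and simplicity means $\dim F(S^2)=1$.

A modular category is \emph{anomaly-free} if its Gauss sums $p_\pm=\sum_i\theta_i^{\pm1}d_i^2$ are equal. We take the following two results about the background free case from the literature.

\begin{thm}\label{thm:point}
(a) The neutral category of a simple $\cS_*$-structure is modular and anomaly-free.\\
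(b) Every anomaly-free modular category is the neutral category of a simple extended theory with $X=*$.
\end{thm}

For (a), the surfaces with no outgoing boundary form a modular functor \cite{Ti}. Its category is weakly ribbon by \cite[Theorem 5.4.1]{BK}, rigid by \cite[Corollary 1.3]{EP}, and then modular with $p_+=p_-$ by \cite[Theorem 5.5.1]{BK}. Part (b) is proved in \cite{BDSV,Li}.

\begin{lem}\label{lem:nd}
A simple $\cS_X$-structure restricts to a non-degenerate $X$-category. Its value $\varepsilon\colon\cC\to\Vect$ on the disc with incoming boundary is isomorphic to $\Hom(\one,-)$.
\end{lem}
\begin{proof}
Condition (1) is Theorem \ref{thm:point}(a). Each $F_\gamma$ is dualisable, hence finite semisimple. A capped pair of pants is a bent cylinder, so $(U,V)\mapsto\varepsilon(U*V)$ is a duality between $F_\gamma$ and $F_{\gamma^{-1}}$. Its matrix of dimensions is invertible over the natural numbers, and is therefore a permutation matrix. Taking $U=\one$ shows that $\varepsilon\cong\Hom(K,-)$ for a simple object $K$. Since $\varepsilon(\one)=F(S^2)\neq0$, we have $K\cong\one$.

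It remains to see that $F_\gamma\neq0$. Map the torus to $X$ by projecting onto the first factor and applying $\gamma$. Cutting along one circle shows that the dimension of its state space is the number of simple objects of $F_\gamma$. Cutting along the other shows that it is the number of simple objects of $\cC$ fixed by $\kappa_F(\gamma)$. The unit is one of these.
\end{proof}

In particular $F(S^2)$ is a line. Moving the constant sphere around loops in $X$ defines a character
\[
\mu_F\colon\pi_1X\to\kx .
\]

Write $H[n]$ for the Eilenberg--MacLane spectrum with $\pi_n=\kx$. The invertible objects and morphisms of $\cV$ form $H[2]$. Invertible $\cS_X$-structures are therefore classified by $H^2(\bS(X);\kx)$, and likewise for $\cG_X$. Consider the invertible structure with class $y\in H^2(T\wedge X;\kx)$, written as in \eqref{eq:thom}. By the Pontryagin--Thom description of the equivalence in \cite{GMTW}, its holonomy around a bundle $M\to S^1$ of closed $X$-surfaces is
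\begin{equation}\label{eq:hol}
\langle y,[M]\rangle^{\pm1}.
\end{equation}
Here $e$ is read as the vertical Euler class, and the sign depends only on conventions.

\section{Anomalies from local systems of modular categories}\label{sec:anom}

In this section $\cD$ is either $\cG_X$ or $\cS_X$. For a local system $\kappa$ of balanced categories on $X$ and an $X$-surface $\Sigma$, let $\int_\Sigma\kappa$ be the factorization homology (Appendix \ref{app:add}). It is the colimit of the categories $\kappa(D)$ over unions of discs $D\subset\Sigma$. For an object $S$ we write $A_S$ for the monoidal category $\int_{S\times I}\kappa$.

Let $F\colon\cD\to\cV$ be symmetric monoidal, so that $\kappa_F(D)=F(\partial D)$. If $\Sigma\colon S\to S'$ belongs to $\cD$, then so does $\Sigma\setminus D\colon\partial D\sqcup S\to S'$, where we remove the interior of $D$. Applying $F$ gives a functor $\kappa_F(D)\to\Fun(F(S),F(S'))$. For $D\subset D'$ we have
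\[
\Sigma\setminus D=(\Sigma\setminus D')\circ\big((D'\setminus D)\sqcup\id_S\big),
\]
and in this way taking complements is a functor from $\Disc_{/\Sigma}$ to $\cD_{/S'}$. We thus have a cocone, and hence a functor
\[
\beta_\Sigma\colon\int_\Sigma\kappa_F\longrightarrow\Fun(F(S),F(S')).
\]
Call $F$ \emph{perfect} if its neutral category is modular, every $F(S)$ is finite semisimple, and every $\beta_\Sigma$ is an equivalence.

\begin{thm}\label{thm:anom}
(a) A local system $\kappa$ of modular categories on $X$ determines a map of spectra $a_\kappa\colon\bS(X)\to H[3]$, naturally in $(X,\kappa)$.\\
(b) The space of perfect functors on $\cD$ is equivalent to the space of pairs consisting of such a $\kappa$ and a null-homotopy of $a_\kappa$ on the classifying spectrum of $\cD$.\\
(c) Non-degenerate $X$-categories and simple $\cS_X$-structures are perfect.
\end{thm}

We call $a_\kappa$ the \emph{anomaly} of $\kappa$. The three parts are proved in turn below.

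\medskip
\noindent\textbf{Invertibility.}
The only case of factorization homology which we need to compute is the annulus with constant coefficients. Everything else follows by surgery.

\begin{lem}\label{lem:az}
For every $\Sigma\colon S\to S'$ in $\cS_X$ the $(A_{S'},A_S)$-bimodule $\int_\Sigma\kappa$ is invertible. For every $S$ there is a non-zero finite semisimple category $M$ with $A_S\simeq\End(M)$ as monoidal categories.
\end{lem}
\begin{proof}
First let $\kappa$ be constant with value $\cC$, and let $A$ be the category of the annulus. The disc with outgoing boundary gives the left $A$-module $\cC$, and $A\simeq\End(\cC)$ by (F3) of Appendix \ref{app:add}. The other disc gives a right $A$-module, necessarily of the form $N\boxtimes\cC^\vee$. Its underlying category is $\cC$, so counting simple objects gives $N\simeq\Vect$. Hence the annulus and the pair of discs give equivalent $(A,A)$-bimodules, namely $\cC\boxtimes\cC^\vee$. The sphere gives $\cC^\vee\boxtimes_A\cC\simeq\Vect$.

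Now let $\kappa$ be arbitrary. A three-dimensional handle is contractible, so $\kappa$ can be trivialised over any handle mapped to $X$. By excision and the previous paragraph, attaching a handle along the interior of $\Sigma$ does not change the bimodule $\int_\Sigma\kappa$ up to equivalence. So this bimodule depends only on the $X$-bordism class of $\Sigma$ relative to its boundary. The manifold $\Sigma\times I$ is such a bordism from $\bar\Sigma\circ\Sigma$ to $S\times I$, and also from $\Sigma\circ\bar\Sigma$ to $S'\times I$. This proves the first assertion.

Apply it to the bent cylinder $\emptyset\to S\sqcup\bar S$. By Morita theory, $A_S$ is non-zero and finite semisimple, and
\[
A_S\boxtimes A_S^{\mathrm{op}}\simeq\End(A_S),
\]
where op reverses the product. Write the unit of $A_S$ as a sum of simple objects $\one_i$, and put $A_{ij}=\one_iA_S\one_j$. In the corresponding decomposition of $\End(A_S)$ every block has exactly one simple object, and products of composable simple objects are simple. The blocks on the left are the categories $A_{ij}\boxtimes A_{ml}$. So each $A_{ij}$ has exactly one simple object $E_{ij}$, and $E_{ij}E_{jl}\cong E_{il}$. The $E_{ij}$ act on $M=\bigoplus_iA_{i1}$ as matrix units, whence $A_S\simeq\End(M)$.
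\end{proof}

By (F2), factorization homology is a symmetric monoidal functor $\cS_X\to\Mor(\cV)$. The lemma says that it takes all objects to objects equivalent to the unit, and all morphisms to equivalences. The groupoid of such objects and equivalences is the delooping of $H[2]$. We therefore get a map $a_\kappa\colon\bS(X)\to H[3]$. It is pulled back from the tautological local system on $B\Aut(\cC)$, and so is natural. This proves (a).

\medskip
\noindent\textbf{Markings.}
Let $\cD[\kappa]$ be the following symmetric monoidal 2-category. It has the objects of $\cD$. Its category of morphisms from $S$ to $S'$ is the Grothendieck construction of the local system $\Sigma\mapsto\int_\Sigma\kappa$ on $\cD(S,S')$. A 1-morphism is thus a cobordism $\Sigma$ with a \emph{marking} $m\in\int_\Sigma\kappa$. Composition and disjoint union push markings forward along the inclusions of the pieces. The empty markings $\emptyset$ give a functor $\cD\to\cD[\kappa]$.

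A \emph{$\kappa$-module} is a symmetric monoidal 2-functor $M\colon\cD[\kappa]\to\cV$ which is linear on each $\int_\Sigma\kappa$. We write $M_\Sigma$ for the resulting functor $\int_\Sigma\kappa\to\Fun(M(S),M(S'))$.

\begin{lem}\label{lem:mark}
The space of $\kappa$-modules is equivalent to the space of pairs $(F,u)$, where $F\colon\cD\to\cV$ is symmetric monoidal and $u\colon\kappa\to\kappa_F$ is a map of local systems of balanced categories. Under this equivalence $M_\Sigma=\beta_\Sigma\circ\int_\Sigma u$.
\end{lem}
\begin{proof}
Let $D\subset\Sigma$ be a union of discs and let $m\in\kappa(D)$. In $\cD[\kappa]$ there is an isomorphism, natural in $m$, $D$ and $\Sigma$,
\begin{equation}\label{eq:mark}
(\Sigma,m)\cong(\Sigma\setminus D,\emptyset)\circ\big((D,m)\sqcup\id_S\big).
\end{equation}

Given $M$, let $F$ be its restriction to empty markings. Regard $D$ as a cobordism $\emptyset\to\partial D$ and put $u_D=M_D\colon\kappa(D)\to F(\partial D)$. This is monoidal in $D$. It is natural for embeddings by \eqref{eq:mark}, with $\Sigma$ a union of discs. By (F1) it is a map $u\colon\kappa\to\kappa_F$.

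Given $(F,u)$, put $M(S)=F(S)$ and $M_\Sigma=\beta_\Sigma\circ\int_\Sigma u$. For composable $\Sigma$ and $\Sigma'$, the category $\int_{\Sigma'}\kappa\boxtimes\int_\Sigma\kappa$ is the colimit of $\kappa(D')\boxtimes\kappa(D)$ over $D'\subset\Sigma'$ and $D\subset\Sigma$. Applying $F$ to
\[
(\Sigma'\circ\Sigma)\setminus(D'\sqcup D)=(\Sigma'\setminus D')\circ\big(\id_{\partial D'}\sqcup(\Sigma\setminus D)\big)
\]
identifies two cocones, and so gives the composition constraint of $M$. The monoidal constraints are obtained in the same way. A coherence axiom for $M$ is an equation between natural transformations of functors out of such a colimit. It can therefore be checked on each system of discs, where it is an instance of the coherence of $F$ and $u$.

Starting from $(F,u)$, the empty system of discs recovers $F$, and the case $\Sigma=D$ recovers $u$. Starting from $M$, the image of \eqref{eq:mark} under $M$ identifies the cocone of $M_\Sigma$ with the one just constructed, compatibly with the constraints. The two constructions are therefore inverse.
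\end{proof}

We now prove (b). A null-homotopy of $a_\kappa$ over $\cD$ is a symmetric monoidal natural equivalence, in $\Mor(\cV)$, from the constant functor to $\int\kappa$. It consists of invertible $A_S$-modules $M(S)$ and equivalences of modules
\[
\Big(\int_\Sigma\kappa\Big)\boxtimes_{A_S}M(S)\longrightarrow M(S'),
\]
natural in $\Sigma$ and compatible with gluing and disjoint union. By adjunction and Morita theory, this means that the $M(S)$ are finite semisimple and that we have compatible bimodule equivalences $\int_\Sigma\kappa\to\Fun(M(S),M(S'))$.

These are exactly the data of a $\kappa$-module with finite semisimple values in which every $M_\Sigma$ is an equivalence. Indeed, the module and bimodule structures are the composition constraints in which one of the surfaces is a cylinder. For such a module the map $u$ of Lemma \ref{lem:mark} is an equivalence. So these modules correspond to perfect functors $F$ with an equivalence $\kappa\simeq\kappa_F$. Letting $\kappa$ vary proves (b).

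\medskip
\noindent\textbf{Multiplicities.}
To prove (c), let $F$ be a non-degenerate $X$-category or a simple $\cS_X$-structure. By Lemma \ref{lem:nd}, Definition \ref{def:nd}(2) holds in both cases.

Let $S$ be the circle of a based loop $\gamma$, and write $A_S\simeq\End(M)$. As an $A_S$-module, $F_\gamma\simeq M\boxtimes N$ with $N$ non-zero and finite semisimple. Let $U,U'\in F_\gamma$ be simple, and choose $V$ such that $\one$ is a summand of $U*V$. Then $U'$ is a summand of $U*(V*U')$. Multiplication by $V*U'\in\cC$ is the action of an object of $A_S$ supported in one disc. So $F_\gamma$ is an indecomposable module, $N\simeq\Vect$, and $\beta_{S\times I}$ is an equivalence. By homotopy invariance and monoidality the same holds for every object $S$.

For any $\Sigma$, the source and target of $\beta_\Sigma$ are now invertible bimodules over $\End F(S')$ and $\End F(S)$. By Morita theory, $\beta_\Sigma$ is an equivalence tensored with a finite-dimensional vector space. Let $n(\Sigma)$ be the dimension of this space; we must show that it is $1$.

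The number $n$ is multiplicative under gluing and disjoint union. It is therefore $1$ on cylinders, which are invertible. It is $1$ on constant discs with outgoing boundary, where $\beta$ is the identity. Any other $X$-disc with outgoing boundary differs from these by a cylinder. Similarly, any $X$-pair of pants with one output differs by cylinders from one of those defining the products $F_\gamma\boxtimes F_\delta\to F_{\gamma\delta}$. Write $n(\gamma,\delta)$ for the corresponding number.

The unit law gives $n(\gamma,1)=1$. The functor $F(\Sigma)=\beta_\Sigma(\emptyset)$ is always a sum of $n(\Sigma)$ copies of one functor. Some product $U*V$ contains $\one$ exactly once, so $n(\delta,\delta^{-1})=1$. Associativity then gives
\[
n(\gamma,\delta)\,n(\gamma\delta,\delta^{-1})=n(\delta,\delta^{-1})\,n(\gamma,1)=1.
\]
Thus $n=1$ on all of $\cG_X$. In $\cS_X$ the zig-zag identity forces $n=1$ on bent cylinders. Every $X$-cobordism can be assembled from these and from morphisms of $\cG_X$. This finishes the proof of Theorem \ref{thm:anom}.

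\section{$\cS_X$-structures from genus zero data}\label{sec:two}

\begin{thm}\label{thm:two}
Let $\cC$ be an anomaly-free modular category. There is a principal fibration
\[
K(\kx,3)\times K(\kx,1)\longrightarrow \fM_\cC\longrightarrow B\Aut(\cC)
\]
such that, for every connected $X$, the following sets are in natural bijection.\\
(a) Equivalence classes of simple $\cS_X$-structures with neutral category equivalent to $\cC$.\\
(b) Equivalence classes of non-degenerate $X$-categories with neutral category equivalent to $\cC$.\\
(c) The set $[X,\fM_\cC]$ of free homotopy classes.\\
The bijection from (a) to (b) is restriction to genus zero.
\end{thm}

In view of Theorem \ref{thm:anom} we have to compare $\bG(X)$ with $\bS(X)$. In the splitting \eqref{eq:split}, the component $\bG(X)\to\bS(*)$ of the inclusion factors through $\bG(*)\simeq0$. Let $j\colon\bG(X)\to T\wedge X$ be the other component.

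\begin{prop}\label{prop:j}
The map $j$ induces an isomorphism on $H^n(-;\kx)$ for $n\leq2$, and an injection for $n=3$.
\end{prop}
\begin{proof}
The group $\kx$ is divisible and contains $\mathbb Q/\bZ$. The assertion is therefore equivalent to the cofibre of $j$, a connective spectrum, being 3-connected. This property is preserved by colimits.

\emph{Reduction to free groups.} Write $X\simeq|B\Gamma_\bullet|$, where $\Gamma_\bullet$ is Kan's simplicial loop group, which is free in each degree. For a connected graph $K$ of rank $r$ and a topological group $\Gamma$, the space $\Map(K,B\Gamma)$ is the homotopy quotient of $\Gamma^r$ by conjugation. Finite products and bar constructions commute with realisation. Hence
\[
\Map(K,X)\simeq|\Map(K,B\Gamma_\bullet)|
\]
for every finite graph $K$. The space of $n$-simplices in the nerve of $\cG_X$ fibres over that of $\cG_*$. The fibre is $\Map(\Sigma,X)$, where $\Sigma$ is the composite cobordism. This has no closed component, so it is homotopy equivalent to a finite graph. It follows that $\bG(X)\simeq|\bG(B\Gamma_\bullet)|$. The functor $T\wedge-$ also preserves realisations. So we may assume that $X=B\Gamma$ with $\Gamma$ a free group.

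\emph{The cohomology groups.} By \eqref{eq:thom}, the groups $H^n(T\wedge X;\kx)$ for $n=0,1,2,3$ are
\[
\Hom(\Gamma,\kx),\qquad 0,\qquad\Hom(\Gamma,\kx)\,e,\qquad 0 .
\]
The groups $H^n(\bG(X);\kx)$ for $n\le2$ are the homotopy groups of the 2-groupoid of invertible balanced $X$-categories. By Proposition \ref{prop:dict}, these are the balanced $\Gamma$-categories whose underlying monoidal category is that of $\Gamma$-graded vector spaces, with some associator.

In such a category a crossed braiding is just an isomorphism between the crossing and the conjugation action. The crossing and braiding together therefore carry no information. Since $H^3(\Gamma;\kx)=H^2(\Gamma;\kx)=0$, the associator can be trivialised, and every graded autoequivalence is isomorphic to the identity. A twist is then a character $\Gamma\to\kx$. So $H^1(\bG(X);\kx)=0$, and the twist identifies $H^2(\bG(X);\kx)$ with $\Hom(\Gamma,\kx)$.

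The map $j$ is an isomorphism on $\pi_0$, and hence on $H^0$. Only $H^2$ remains, and by naturality it is enough to compute $j^*$ for $\Gamma=\bZ$.

\emph{The twist and the Euler class.} Let $x$ generate $H^1(S^1;\bZ)$. For $\lambda\in\kx$ let $F^\lambda$ be the invertible $\cS_{S^1}$-structure with class $\lambda^{xe}$. Let $t(\lambda)$ be its twist in degree $1$. Then $t\colon\kx\to\kx$ is the homomorphism which we want to compute.

Take a planar pair of pants $P$ with inputs $a,b$ and output $c$, all oriented anticlockwise. Map it to $S^1$ with degrees $1,1,2$ on these circles. Consider the product of boundary Dehn twists
\[
f=\tau_c\,\tau_a^{-2}\,\tau_b^{-2}.
\]
Along an arc from either input to the output, $f$ changes the winding number of the map by $2-2=0$. So $f$ is an automorphism of the $X$-cobordism $P$. The twist in degree $2$ is $t(\lambda)^2$, so $f$ acts on $F^\lambda(P)$ by $t(\lambda)^{2}t(\lambda)^{-4}=t(\lambda)^{-2}$.

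Close up $P$ with a fixed $X$-surface $P'$ and form the mapping torus $M$ of $f\cup\id$. As $F^\lambda$ is invertible, its holonomy around $M$ is again $t(\lambda)^{-2}$. To find the vertical Euler class of $M$, extend a constant planar vector field on $P$ to a field on $P'$ with isolated zeros. These zeros sweep out circles on which $x$ vanishes. Each of $a,b,c$ has rotation number one. A Dehn twist about any of them therefore changes the homotopy class of the field by the element of $H^1(P,\partial P;\bZ)$ dual to that curve. The rest of the Poincar\'e dual of $e$ is thus $\pm(c-2a-2b)$, and $\langle xe,[M]\rangle=\pm2$.

By \eqref{eq:hol}, $t(\lambda^2)=\lambda^{\pm2}$, with a sign independent of $\lambda$. Every element of $\kx$ is a square, so $t(\lambda)=\lambda^{\pm1}$ and $t$ is bijective.
\end{proof}

\noindent\textbf{The classifying space.}
Put $B=B\Aut(\cC)$ and let $a\colon\bS(B)\to H[3]$ be the anomaly of the tautological local system. By Theorems \ref{thm:point}(b) and \ref{thm:anom}, its restriction to $\bS(*)$ is null-homotopic. By \eqref{eq:split} we may then extend $a$ to a map $\bar a\colon T\wedge B_+\to H[3]$ which is zero on the summand $T$.

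The adjoint of $\bar a$ maps $B$ to the identity component of $\Map(T,H[3])$. By \eqref{eq:thom} this component is $K(\kx,4)\times K(\kx,2)$. We define $\fM_\cC$ by the fibre sequence
\[
\fM_\cC\longrightarrow B\Aut(\cC)\longrightarrow K(\kx,4)\times K(\kx,2).
\]

\begin{proof}[Proof of Theorem \ref{thm:two}]
Fix $\kappa\colon X\to B$, and pull $\bar a$ back to $T\wedge X_+$. For a spectrum $E$ over $T\wedge X_+$, let $N(E)$ be the space of null-homotopies of the resulting map $E\to H[3]$. We claim that both restriction maps
\[
N(T\wedge X_+)\longrightarrow N(\bS(X))\longrightarrow N(\bG(X))
\]
are bijective on $\pi_0$. By \eqref{eq:split} the first two spaces are
\[
N(T)\times N(T\wedge X)\quad\text{and}\quad N(\bS(*))\times N(T\wedge X).
\]
The factors $N(T)$ and $N(\bS(*))$ are non-empty by construction, and connected by \eqref{eq:vanish}. Proposition \ref{prop:j} says that
\[
\Map(T\wedge X,H[3])\longrightarrow\Map(\bG(X),H[3])
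\]
is an equivalence onto a union of components. It therefore induces equivalences on path spaces, so $N(T\wedge X)\simeq N(\bG(X))$. This proves the claim.

As $\kappa$ varies, the three spaces form fibrations over $\Map(X,B)$. By the claim, their total spaces have the same $\pi_0$. The first total space is $\Map(X,\fM_\cC)$. By Theorem \ref{thm:anom}(b), the other two are the spaces of perfect functors on $\cS_X$ and on $\cG_X$ with neutral category equivalent to $\cC$.

It remains to prove the converse of Theorem \ref{thm:anom}(c) for these functors. When $X=*$ we have just seen that there is only one perfect $\cS_*$-structure with neutral category $\cC$. It must be the restriction of the theory in Theorem \ref{thm:point}(b), so it is simple. Simplicity is tested at the base point, so every perfect functor on $\cS_X$ with this neutral category is simple. Every perfect functor on $\cG_X$ with this neutral category is the restriction of one of them, and is non-degenerate by Lemma \ref{lem:nd}.
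\end{proof}

Theorem \ref{thm:anom} and Proposition \ref{prop:j} do not use the condition $p_+=p_-$. They show that the anomaly of any non-degenerate $X$-category is pulled back from $\bS(*)$. The only obstruction to passing from genus zero to all genera is thus the one already present without a background.

\section{Three-dimensional theories from $\cS_X$-structures}\label{sec:three}

Let $p\colon\widetilde X\to X$ be a finite covering. Theories on the components of $\widetilde X$ combine into a theory $\widetilde F$ for $\widetilde X$-manifolds. Its \emph{transfer} $p_*\widetilde F$ assigns to an $X$-manifold the sum of the values of $\widetilde F$ over all lifts of the map to $\widetilde X$ (compare \cite{Tu}).

\begin{thm}\label{thm:three}
(a) A simple $\cS_X$-structure $F$ extends to $\cB_X$ if and only if $\mu_F=1$. The extension is unique up to equivalence.\\
(b) There is a covering space $\fN_\cC$ of $\fM_\cC$ such that simple extended theories with background $X$ are classified by $\bigsqcup_\cC[X,\fN_\cC]$, where $\cC$ runs over the equivalence classes of anomaly-free modular categories.\\
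(c) Every extended theory is the transfer, along a finite covering of $X$, of simple theories on the components of the covering. These data are unique up to equivalence.
\end{thm}

We follow the approach by handle attachments of Juh\'asz \cite{Ju} and Ha\"ioun \cite{Ha}. The topological input is Cerf's theorem, in the form used there. Any two decompositions of a given cobordism with corners into cylinders and interior handle attachments are related by the following moves.
\begin{list}{C-\Roman{enumi}}{\usecounter{enumi}}
\item Isotopy, subdivision of cylinders, and moving a diffeomorphism past a handle.
\item Interchange of two handles with disjoint attaching regions.
\item Creation or cancellation of a complementary pair of handles.
\item Reparametrisation of an $i$-handle by an element of $S(O(i)\times O(3-i))$.
\end{list}
The point is that the last two moves take place inside balls, where the background is invisible.

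\medskip
\noindent\textbf{Handles.}
Regard $W_i=D^i\times D^{3-i}$ as a 2-morphism from $S^{i-1}\times D^{3-i}$ to $D^i\times S^{2-i}$. For each map $W_i\to X$, consider the vector space of natural transformations between the values of $F$ on the source and target. These spaces form a local system $L_i$ on $\Map(W_i,X)\simeq X$.

At the base point $L_0$ is $F(S^2)$ and $L_3$ is its dual. The spaces $L_1$ and $L_2$ consist of the transformations, in one direction or the other, between $U\mapsto\varepsilon(U)\otimes\one$ and $\id_\cC$. By Lemma \ref{lem:nd}, all four spaces are lines.

For elements $h_i\in L_i$, the move C-III imposes equations $c_i(h_i,h_{i+1})=\id_\one$, for $i=0,1,2$. Here $c_i$ is a bilinear pairing defined by $F$, and it is flat over $X$. In any solution all the $h_i$ are therefore non-zero, and they are determined by $h_0$. Multiplying $h_0$ by $\lambda$ multiplies $h_i$ by $\lambda^{(-1)^i}$.

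\medskip
\noindent\textbf{Uniqueness.}
In an extension of $F$ the 0-handle gives a non-zero flat section of $L_0$, so $\mu_F=1$. Let $F'$ and $F''$ be two extensions, whose 0-handles differ by $\lambda=\nu^2$. For a 2-morphism $W\colon\Sigma\to\Sigma'$, a handle decomposition gives
\[
F''(W)=\lambda^{\chi(W)-\chi(\Sigma)}F'(W)=\nu^{\chi(\Sigma')-\chi(\Sigma)}F'(W).
\]
The scalars $\nu^{\chi(\Sigma)}$ are multiplicative under gluing and disjoint union. Together with the identity on objects they define a monoidal equivalence $F'\simeq F''$. Extensions can be transported along equivalences of $\cS_X$-structures, because $\cS_X$ and $\cB_X$ have the same objects and 1-morphisms. So extended theories with equivalent simple restrictions are equivalent.

\medskip
\noindent\textbf{Existence.}
Suppose that $\mu_F=1$. By Theorem \ref{thm:point}, and Theorem \ref{thm:two} for a point, the restriction of $F$ to the base point extends to $\cB_*$. Let $h_0,\dots,h_3$ be the values of such an extension on the handles. Monodromy around a loop of $X$ takes them to another solution of the cancellation equations with the same $h_0$, so it fixes them. They therefore extend to flat sections of the $L_i$. We now have a natural transformation for every $X$-handle, and it is compatible with homotopies.

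Let $W$ be a 2-morphism of $\cB_X$. Choose a handle decomposition of the underlying manifold, and restrict the map $W\to X$ to the pieces. A cylinder gives a 2-morphism of $\cS_X$, to which we apply $F$. A handle gives the transformation just defined, which we compose horizontally with the identity of $F$ on the complement of the attaching region. Let $F(W)$ be the composite.

The moves C-I and C-II leave $F(W)$ unchanged, by the functoriality of $F$, the flatness of the $h_i$ and the interchange law. A move C-III or C-IV asks for an equation between transformations supported in a ball. As the map of the ball to $X$ varies, both sides are flat sections of a local system on the connected space $\Map(D^3,X)$. They agree at the constant map to the base point, so they agree everywhere.

Hence $F(W)$ does not depend on the decomposition, and so it is invariant under diffeomorphisms. By flatness it is invariant under homotopies relative to the boundary. Handle decompositions can be stacked, glued side by side and combined disjointly. So $F$ respects both compositions and the monoidal product. This proves (a).

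\medskip
\noindent\textbf{The covering space.}
Let $\mu\colon\pi_1\fM_\cC\to\kx$ be the character of the structure classified by the identity of $\fM_\cC$. Let $\fN_\cC$ be the covering with fundamental group $\ker\mu$. By (a), simple extended theories with neutral category $\cC$ are classified by the image of $[X,\fN_\cC]$ in $[X,\fM_\cC]$.

The principal action on $\fM_\cC$ corresponds to tensoring with invertible structures. Through this action, a loop $\lambda$ in $K(\kx,1)$ gives a self-homotopy of the identity of $\fM_\cC$. By \eqref{eq:hol}, applied to $S^2\times S^1$, the value of $\mu$ on the track of the base point is $\lambda^{\pm2}$. These values exhaust $\kx$. Lifting the homotopies shows that every deck transformation of $\fN_\cC$ is homotopic to the identity. So $[X,\fN_\cC]\to[X,\fM_\cC]$ is injective, which proves (b).

\medskip
\noindent\textbf{Transfer.}
Let $F$ be any extended theory, and let $R_x$ be its value on the sphere mapped to $x\in X$. This commutative algebra is the endomorphism algebra of the unit in a finite semisimple category, so it is a product of copies of $k$. The primitive idempotents of the $R_x$ form a finite covering $p\colon\widetilde X\to X$.

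Let $\phi\colon W\to X$ be a connected 2-morphism and let $w$ be an interior point. By removing a ball about $w$ we can insert an element of $R_{\phi(w)}$. The result is unchanged under parallel transport, nearby insertions multiply, and inserting $1$ has no effect. So $F(W)$ is the sum of the insertions of the primitive idempotents. An idempotent which is moved by some loop of $W$ contributes zero: insert it twice and carry one copy around the loop. The remaining idempotents are precisely the lifts of $\phi$ to $\widetilde X$.

For the identity 2-morphisms of circles and surfaces these terms are orthogonal idempotents. They split $F(S)$ and $F(\Sigma)$ into summands indexed by lifts. On gluing, terms whose lifts disagree compose to zero, and terms whose lifts agree compose to the term of the glued lift. The summands therefore form a theory $\widetilde F$ with $F\simeq p_*\widetilde F$. Its value on each constant sphere is a line, so it is simple on every component. Applied to a transfer of simple theories, this construction returns the covering and the theories. This proves (c).

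\section{Tortile categories from extended theories}\label{sec:tortile}

We now describe the classification in terms of the structures of Appendix \ref{app:defns}. Let $\Inv(\cC)$ be the group of invertible objects of a modular category $\cC$. The self-braiding $a\mapsto s_{a,a}$ is a quadratic form on it. By the theorem of Eilenberg and MacLane, this form defines a class $q\in H^4(K(\Inv(\cC),2);\kx)$.

\begin{thm}\label{thm:alg}
(a) Let $\pi$ be a discrete group and $X=K(\pi,1)$. Up to equivalence, simple $\cS_X$-structures correspond bijectively to rigid balanced $\pi$-categories with non-zero finite semisimple components and anomaly-free modular neutral component. Simple extended theories correspond to those which are tortile, that is, to anomaly-free modular $\pi$-categories.\\
(b) Let $X$ be arbitrary. Choose an acyclic map $K(\pi,1)\to X$, as is possible by \cite{KT}, and let $N$ be the kernel of $\pi\to\pi_1X$. Then simple $\cS_X$-structures and simple extended theories correspond to the respective categories in (a) for which each element of $N$ acts on the neutral component by a monoidal functor isomorphic to the identity.\\
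(c) Let $X$ be simply connected. Then every simple $\cS_X$-structure extends to dimension three. Those equipped with an identification of the neutral category with a given anomaly-free $\cC$ are classified by a homomorphism $\rho\colon\pi_2X\to\Inv(\cC)$ such that
\[
\dim\rho(g)=1\ \text{ for all }g,\qquad\rho^*q=0\in H^4(X;\kx),
\]
together with an element of a torsor over $H^3(X;\kx)$.
\end{thm}

In (c), $\rho$ is also regarded as a map $X\to K(\Inv(\cC),2)$. We begin with (a). By Theorems \ref{thm:two} and \ref{thm:three} and Proposition \ref{prop:dict}, there are two things to check.

\medskip
\noindent\textbf{Duals.}
Rigidity clearly implies the permutation property in Definition \ref{def:nd}(2). The converse is the graded rigidity criterion of \cite[Proposition 4.8]{JOY}; here is a proof for arbitrary $\pi$. Let $U$ and $V$ be simple with a non-zero morphism $b\colon\one\to U*V$. The braiding and twist give $V*U\cong U*V$, so there is a split epimorphism $d\colon V*U\to\one$. For $Z\in\cC$, and $W$ of the same degree as $U$, consider
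\[
\Hom(Z*U,W)\longrightarrow\Hom(Z,W*V),\qquad f\mapsto(f*1)(1*b).
\]
This is bijective for $Z=\one$ by the permutation property, and hence for all $Z$ because $\cC$ is rigid. Take $Z=U*V$, $W=U$ and $f=1_U*d\neq0$. The image of $f$ is $1_U*z$, where $z=(d*1_V)(1_V*b)$. So $z$ is a non-zero scalar, and we rescale $d$ to make it $1$. The other zig-zag $z'\in\End(U)$ satisfies $d(1*z')=d(z*1)=d$, so it is $1$ as well. Exchanging $U$ and $V$ gives duals on the other side.

\medskip
\noindent\textbf{The tortile axiom.}
Let $U$ have degree $\alpha$, with $V$ and $b$ as above. The value of $F$ on a bent cylinder labelled by $U$ and $V$ is $\varepsilon(U*V)$. The Dehn twists about its two boundary circles induce
\begin{align*}
\varepsilon(\theta_U*1)&\colon\varepsilon(U*V)\to\varepsilon(\varphi(\alpha)U*V),\\
\varepsilon(1*\theta_V)&\colon\varepsilon(U*V)\to\varepsilon(U*\varphi(\alpha^{-1})V).
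\end{align*}
The two twists are isotopic, and the isotopy drags the capping disc once around $\alpha$. So the two maps agree once their targets are identified by the resulting isomorphism $\varepsilon\circ\varphi(\alpha)\cong\varepsilon$. Evaluating at $\one$ shows that this isomorphism is $\mu_F(\alpha)^{\pm1}$ times the obvious one for the functor $\Hom(\one,-)$. Hence
\[
(\theta_U*1)\,b=\mu_F(\alpha)^{\pm1}\,(1*\theta_{\varphi(\alpha)V})\,\varphi(\alpha)(b).
\]
The axiom \eqref{eq:tortile} therefore holds if and only if $\mu_F=1$. This proves (a).

\medskip
\noindent\textbf{Arbitrary backgrounds.}
In (b) the group $N$ is perfect, and $X$ is the plus construction of $K(\pi,1)$ with respect to $N$. So $[X,\fM_\cC]$ is the set of classes in $[K(\pi,1),\fM_\cC]$ which kill $N$ in $\pi_1\fM_\cC$. The kernel of $\pi_1\fM_\cC\to\pi_1B\Aut(\cC)$ is abelian. As $N$ is perfect, it is therefore equivalent to kill $N$ in $\pi_1B\Aut(\cC)$. Since $\pi\to\pi_1X$ is onto, the condition $\mu_F=1$ can be tested on $\pi$. This proves (b).

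\medskip
\noindent\textbf{Simply connected backgrounds.}
The first assertion of (c) is immediate from Theorem \ref{thm:three}(a). The double braiding identifies $\Inv(\cC)$ with the group $\pi_2B\Aut(\cC)$ of monoidal automorphisms of $\id_\cC$ \cite{GN}. The space of based maps $\kappa\colon X\to B\Aut(\cC)$ is therefore equivalent to the set of homomorphisms $\rho$. By the proof of Theorem \ref{thm:two} and \eqref{eq:thom}, the structures over a given $\rho$, if there are any, form a torsor over $H^2(T\wedge X;\kx)=H^3(X;\kx)$.

Their existence depends on the vanishing of two cohomology classes, so it can be decided after an acyclic map $K(\pi,1)\to X$. By (a), we are asking for a rigid balanced $\pi$-category, with all components non-zero, which extends $\cC$ and the given action of $\pi$.

First ignore the twist. By \cite[Theorem 7.12]{ENO}, whose proof does not use finiteness of the group, crossed braided extensions correspond to lifts of the action to $B\Pic(\cC)$. Here $\Pic(\cC)$ is the categorical 2-group of invertible $\cC$-module categories. The universal cover of $B\Pic(\cC)$ is the double delooping of the braided groupoid of invertible objects, and so has $k$-invariant $q$. An extension therefore exists exactly when $\rho^*q=0$. Each of its components then contains an invertible object. The homogeneous invertible objects form a central extension of $\pi$ by $\Inv(\cC)$ with class $\pm\rho$.

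Twists correspond to pivotal structures preserved by the crossing. If the pivotal structure of $\cC$ extends, then $\dim$ extends to a character of this central extension. So $\dim\circ\rho$ vanishes in $H^2(\pi;\kx)=\Hom(\pi_2X,\kx)$.

Conversely, suppose that $\rho$ takes values in the subgroup $I$ of objects of dimension $1$. The central extension then contains an extension of $\pi$ by $I$, which spans a pointed subcategory. Give this the pivotal structure in which all dimensions are $1$. It agrees with that of $\cC$ on the intersection $I$. Every homogeneous object is a product of an object of $\cC$ with one of these invertible objects, uniquely up to moving an element of $I$ across. So the two pivotal structures combine. The crossing preserves the result, since it preserves dimensions. This completes the proof of Theorem \ref{thm:alg}.

\medskip
Taking $X=S^2$ in (c) shows that $\pi_2\fN_\cC$ is the group of invertible objects of dimension $1$. Also $\pi_3\fN_\cC=\kx$, and $\pi_1\fN_\cC$ is an extension of the group of ribbon autoequivalences of $\cC$ by a group of order at most two.

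\appendix

\section{Balanced and tortile $\pi$-categories}\label{app:defns}

We use the definitions of \cite{BT,Tu}, with actions allowed to be weak.

\begin{defn}
A \emph{braided crossed $\pi$-category} is a $\pi$-graded monoidal category with components $\cA_\alpha\in\cV$ and two further structures. The \emph{crossing} is an action $\varphi$ of $\pi$ by monoidal autoequivalences, with $\varphi(\gamma)\cA_\alpha\subset\cA_{\gamma\alpha\gamma^{-1}}$. The \emph{braiding} is a natural equivariant isomorphism $s_{U,V}\colon U*V\to\varphi(\alpha)V*U$, for $U\in\cA_\alpha$, which satisfies the two hexagon axioms.

The category is \emph{balanced} if it also has a \emph{twist}. This is a natural equivariant isomorphism $\theta_U\colon U\to\varphi(\alpha)U$ such that, for $U\in\cA_\alpha$ and $V\in\cA_\beta$,
\[
\theta_\one=\id,\qquad\theta_{U*V}=s_{\varphi(\alpha\beta)V,\varphi(\alpha)U}\,(\theta_{\varphi(\alpha)V}*\theta_U)\,s_{U,V}.
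\]
\end{defn}

\begin{defn}
A rigid balanced $\pi$-category is \emph{tortile} if every coevaluation $b\colon\one\to U*V$, with $U\in\cA_\alpha$, satisfies
\begin{equation}\label{eq:tortile}
(\theta_U*1)\,b=(1*\theta_{\varphi(\alpha)V})\,\varphi(\alpha)(b).
\end{equation}
It is a \emph{modular $\pi$-category} if, in addition, all components are non-zero and finite semisimple and $\cA_1$ is modular. It is \emph{anomaly-free} if $\cA_1$ is.
\end{defn}

The following is the framed form of a theorem of M\"uller and Woike \cite{MW}. The passage from surfaces to algebra is that of \cite[Theorem 3.1]{BT}.

\begin{prop}\label{prop:dict}
For $X=K(\pi,1)$, the 2-groupoids of balanced $X$-categories and of balanced $\pi$-categories are equivalent.
\end{prop}
\begin{proof}
For a connected surface with non-empty boundary, $\Map_\partial(\Sigma,X)$ is homotopy discrete. So $\cG_X$ is the symmetric monoidal envelope of a $\pi$-coloured operad in groupoids. Its operations with $n$ inputs form a covering of the groupoid of ribbon braids on $n$ strands. The fibre records the holonomies along arcs from the inputs to the output.

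With ordinary braids in place of ribbon braids this is the little bundles operad. By \cite{MW}, it is presented by the generators and relations of a braided crossed $\pi$-category. Adjoin the Dehn twists $\theta$, subject to the axioms of a twist. These axioms hold among ribbon braids. They rewrite a twist on the output of a unit, product or crossing in terms of braidings and twists on the inputs. Together with naturality, they bring every morphism into the form of twists on the inputs followed by a braid. The ribbon braid group is $\bZ^n\rtimes B_n$, so each ribbon braid has exactly one such form. The enlarged presentation therefore presents our operad.
\end{proof}

\section{Additive categories and factorization homology}\label{app:add}

The objects of $\cV$ are small idempotent complete additive $k$-linear categories, its 1-morphisms are linear functors, and its 2-morphisms are natural transformations. The product $\boxtimes$ is the completed tensor product, and the unit is the category $\Vect$ of finite-dimensional vector spaces. Colimits are formed using invertible 2-morphisms only. They all exist, and $\boxtimes$ preserves them in each variable, because it has the right adjoint $\Fun$. By Tillmann's theorem (\cite{Ti}, see also the appendix of \cite{BDSV}), the dualisable objects are the \emph{finite semisimple} categories $\Vect^{\oplus n}$. We write $M^\vee$ for the dual of $M$.

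Let $\Mor(\cV)$ be the symmetric monoidal $\infty$-category of monoidal categories in $\cV$ and bimodules between them. We use two standard facts of Morita theory. An $(A,\Vect)$-bimodule $M$ is invertible exactly when $M$ is non-zero and finite semisimple and $A\to\End(M)$ is an equivalence. In that case $N\mapsto M\boxtimes N$ is an equivalence from $\cV$ to the 2-category of $A$-modules.

Let $\Disc_X$ be the symmetric monoidal $\infty$-category of finite disjoint unions of two-dimensional $X$-discs. Its morphisms are oriented embeddings into the interior, together with homotopies between the maps to $X$. Taking boundaries and complements gives a functor $\partial\colon\Disc_X\to\cG_X$. We use the following facts about factorization homology, for the tangential structure $BSO(2)\times X$.

\begin{list}{(F\arabic{enumi})}{\usecounter{enumi}}
\item Symmetric monoidal functors $\Disc_X\to\cV$ are the same as local systems of balanced categories on $X$; see \cite[\S5.4.2]{Lu} and \cite{SaW}. In these terms $\kappa_F=F\circ\partial$.
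\item The left Kan extension $\int_\Sigma\kappa=\operatorname{colim}_{D\in\Disc_{/\Sigma}}\kappa(D)$ is a symmetric monoidal functor on $X$-surfaces and embeddings. It satisfies excision \cite{AF}: if $\Sigma$ and $\Sigma'$ are glued along $S$, then
\[
\int_{\Sigma'\circ\Sigma}\kappa\simeq\int_{\Sigma'}\kappa\;\boxtimes_{A_S}\int_\Sigma\kappa .
\]
The assignments $S\mapsto A_S$ and $\Sigma\mapsto\int_\Sigma\kappa$ thus form a symmetric monoidal functor $\cS_X\to\Mor(\cV)$; see \cite{Sc}.
\item If $\kappa$ is constant with modular value $\cC$, the action of the annulus on the disc is a monoidal equivalence $\int_{S^1\times I}\cC\to\End(\cC)$. This is the cofactorizability of \cite{BJSS}, restricted to compact projective objects.
\end{list}

\end{document}
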